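\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rt}{R_{\mathrm{tail}}}
\newcommand{\Rz}{R_{\mathrm{zero}}}
\DeclareMathOperator{\re}{Re}

\title{Capacity of General Additive Noise Channels at High Power\\and the Zeros of the Noise Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shannon (1948) bounded the capacity of an additive noise channel under an average power constraint by replacing the output with a Gaussian. For non-Gaussian noise, little is known about the size of the gap between this bound and the capacity. We determine the exact exponential rate at which the gap closes as the power grows, for every noise of finite variance and finite entropy, in every dimension. The rate is an explicit function of the tail of the noise and the complex zeros of its moment generating function. For noise with only finitely many moments we find the exact polynomial rate. We then obtain the capacity exactly, at all large powers, for bounded scalar noise whose characteristic function has only real, simple and separated zeros. Here the capacity achieving input has a positive density, and we show that a single non-real zero prevents this from holding at all large powers. Finally, we give the capacity of exponential noise at every power and show that its gap closes at the slowest rate among log-concave noises. The key tool is a plurisubharmonic weight that governs both the converse and, through H\"ormander's $L^2$ estimate, the construction of good inputs.
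\end{abstract}

\section{Introduction}

Consider the memoryless channel
\begin{equation}\label{eq:channel}
Y=X+Z
\end{equation}
on $\R^d$, with noise $Z$ independent of the input $X$. We assume that $Z$ has a density, finite differential entropy, mean zero and $\E|Z|^2=d\sigma^2<\infty$. By Shannon's theorem \cite{Shannon}, the capacity at power $P$ per dimension is
\begin{equation}\label{eq:cap}
C(P):=\sup_{\E|X|^2\le dP}h(X+Z)-h(Z).
\end{equation}
The output has power at most $V:=P+\sigma^2$ per dimension, and Gaussians maximize entropy. Hence
\begin{equation}\label{eq:gap}
C(P)=\frac d2\log(2\pi eV)-h(Z)-\Delta(P)\qquad\text{with }\Delta(P)\ge0 .
\end{equation}
The first two terms are explicit, so finding the capacity amounts to finding the gap $\Delta(P)$. For white Gaussian noise the gap is zero.

For other noises, mostly bounds are available. The entropy power inequality gives $\Delta(P)=O(1/P)$ \cite{Shannon}, and small-noise expansions of the capacity go back to Prelov \cite{Prelov}. Bounds that are tight up to an additive constant appear in \cite{Ihara,ZE}, and for log-concave noise in \cite{MNT,MNR}. A second line of work proves, under regularity conditions on the noise, that optimal inputs are discrete, or decides whether they are bounded \cite{Smith,Das,Tchamkerten,FA}. It does not evaluate the capacity. Problem \eqref{eq:cap} asks how close to Gaussian $X+Z$ can be made (see e.g.\ \cite{MP}), so it is also related to the stability of Cram\'er's theorem \cite{BCG}. The estimates there are uniform over the summands and do not give the behavior for a fixed $Z$.

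Recently, Zhang \cite{Zhang} computed $C(P)$ for uniform noise on an interval, and found that the optimal input is absolutely continuous. His proof rests on the fact that every output of that channel is uniformly distributed modulo a lattice. He points to a quantitative theory for general noise as the broader open problem. To our knowledge, the order of $\log\Delta(P)$ was not known even for Laplace noise or for a mixture of two Gaussians.

The aim of this paper is to provide such a theory at high power, without any regularity assumption on the noise density. Let $M$ be the moment generating function of $Z$, with complex argument. Zhang's identity says that the Fourier transform of the output vanishes at the zeros of $M$, which for uniform noise all lie on the imaginary axis. In general, two further obstructions keep the output from being Gaussian: zeros of $M$ off the imaginary axis, and the tail of $Z$. We compute the cost of each obstruction and prove that, on the exponential scale, there are no others. The cost of a zero is not a function of its modulus alone. It takes two different forms, depending on whether the zero is closer to the imaginary or to the real directions, and the second form comes from the nonnegativity of densities. We also show that the exact solvability of the uniform noise channel extends, at large power, to a broad class of noises with the Lee--Yang property \cite{Newman}, meaning that all zeros of $M$ are imaginary.

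\section{Main results}

\paragraph{Notation.}
Logarithms are natural, and $\log0=-\infty$. We write $h$ for differential entropy and $D(\cdot\|\cdot)$ for relative entropy, of either random vectors or densities. The density of $\mathcal N(0,VI_d)$ is $\gamma_V$. A point $s\in\C^d$ is written $s=b+ia$ with $a,b\in\R^d$. The product $s\cdot s'=\sum_js_js_j'$ is bilinear and $|\cdot|$ is the Euclidean norm.

\medskip
Define
\begin{equation}\label{eq:Rt}
\Rt:=\liminf_{z\to\infty}\,-\frac1z\log\PP(|Z|>z)\in[0,\infty].
\end{equation}
Then $\E e^{r|Z|}<\infty$ for $r<\Rt$, and $M(s):=\E e^{s\cdot Z}$ is holomorphic on the tube $|b|<\Rt$. We measure its zeros with the gauge
\begin{equation}\label{eq:N}
\sfN(b+ia):=\begin{cases}\sqrt{2(|a|^2+|b|^2)},&|a|\ge|b|,\\[2pt] |a|+|b|,&|a|\le|b|.\end{cases}
\end{equation}
This function is continuous and at least $|a|+|b|$. For $d=1$, its unit ball is the convex hull of the points $\pm1$ and the centered disc of radius $1/\sqrt2$. With $\inf\emptyset=\infty$, put
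\[
\Rz:=\inf\{\sfN(s):|b|<\Rt,\ M(s)=0\},\qquad R:=\min\{\Rt,\Rz\}.
\]
The supremum in \eqref{eq:cap} is attained (Lemma~\ref{lem:basic}), and $X_P$ denotes any maximizer. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $Z$ be any noise as in \eqref{eq:channel}.
\begin{enumerate}
\item\label{it:exp} The gap in \eqref{eq:gap} satisfies
\[
\liminf_{P\to\infty}\,-\frac1P\log\Delta(P)=\frac{R^2}2 .
\]
The lower limit is a limit if $\Rz<\Rt$, and also if the lower limit in \eqref{eq:Rt} is a limit. In these cases, for $R<\infty$,
\[
C(P)=\frac d2\log\bigl(2\pi e(P+\sigma^2)\bigr)-h(Z)-e^{-(R^2/2+o(1))P}.
\]
\item\label{it:input} For every $b\in\R^d$ with $|b|<R$ and every continuous compactly supported $\psi$,
\begin{equation}\label{eq:tilt}
\E\Bigl[e^{b\cdot X_P-V|b|^2/2}\,\psi\Bigl(\frac{X_P-Vb}{\sqrt V}\Bigr)\Bigr]\longrightarrow\frac1{M(b)}\int\psi\,\gamma_1\qquad(P\to\infty).
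\end{equation}
\item\label{it:poly} With $\alpha:=\sup\{p:\E|Z|^p<\infty\}\in[2,\infty]$,
\[
\liminf_{P\to\infty}\,-\frac{\log\Delta(P)}{\log P}=\frac\alpha2 .
\]
\end{enumerate}
\end{theorem}

For an input with density $\gamma_V$, the left-hand side of \eqref{eq:tilt} equals $\int\psi\gamma_1$. Thus Item~\ref{it:input} says that, on windows of width $\sqrt V$, every optimal input looks like $\gamma_V(x)/M(x/V)$ throughout the range $|x|<RV$, even when it is discrete.

Gaussian inputs do not achieve a positive exponent. Suppose that $d=1$, $\Rt>0$, and the first nonzero cumulant of $Z$ beyond the second has order $k$. Pinsker's inequality, applied to the test function $e^{iy/\sqrt V}$, shows that the input $\gamma_P$ stays at least a constant times $P^{-k}$ below Shannon's bound.

The following table evaluates the exponent for some standard noises. In each case the limit exists.
\begin{center}
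\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Noise & Obstruction & $R^2/2$\\
\hline
Uniform on $[-\nu,\nu]$, plus any Gaussian & $s=i\pi/\nu$ & $\pi^2/\nu^2$\\
Gaussian plus a random sign $\pm\nu$ & $s=i\pi/(2\nu)$ & $\pi^2/(4\nu^2)$\\
Laplace, density $\propto e^{-|z|/\beta}$ & tail & $1/(2\beta^2)$\\
$(1-p)\gamma_v+p\gamma_{v+w}$, \ $0<p\le1/2$ & $s^2=2(\theta+i\pi)/w$ & $(\pi+\sqrt{\theta^2+\pi^2})/w$\\
$(1-p)\gamma_v+p\gamma_{v+w}$, \ $1/2\le p<1$ & $s^2=2(\theta+i\pi)/w$ & $2\sqrt{\theta^2+\pi^2}/w$\\
Uniform on a ball of radius $\nu$ in $\R^d$ & $s\cdot s=-j^2/\nu^2$ & $j^2/\nu^2$\\
\hline
\end{tabular}
\end{center}
Here $v,w>0$, $\theta=\log\frac{1-p}p$, and $j$ is the first positive zero of the Bessel function $J_{d/2}$. All rows but the last have $d=1$. The first row is the noise of a Gaussian channel followed by dithered quantization \cite{ASW}. The Gaussian mixture exhibits both branches of \eqref{eq:N}.

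We now turn to exact formulas, for $d=1$. Let $\Lambda:=\{\omega\in\R:M(i\omega)=0\}$ and $\Lambda_+:=\Lambda\cap(0,\infty)$. Every output satisfies $\E\cos(\omega Y)=0$ for $\omega\in\Lambda$. By Gibbs' inequality, $C(P)$ is therefore at most the value of the convex program
\begin{equation}\label{eq:CL}
C_\Lambda(P):=\inf_{\lambda>0,\ c\in\ell^1(\Lambda_+)}\Bigl\{\lambda V+\log\int_\R\exp\Bigl(-\lambda y^2+\sum_{\omega\in\Lambda_+}c_\omega\cos\omega y\Bigr)\dd y\Bigr\}-h(Z).
\end{equation}
For uniform noise this is the expression found in \cite{Zhang}. The next theorem says when it is the capacity.

\begin{theorem}\label{thm:exact}
Let $d=1$ and let $Z$ be bounded. Assume that the zeros $i\omega$, $\omega\in\Lambda$, are simple, and that distinct points of $\Lambda$ are at distance at least some $\ell>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] All zeros of $M$ in $\C$ are purely imaginary.
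\item[(b)] $C(P)=C_\Lambda(P)$ for all sufficiently large $P$.
\item[(c)] For all sufficiently large $P$, some capacity achieving input has an everywhere positive density.
\end{enumerate}
If they hold, then for large $P$ the infimum in \eqref{eq:CL} is attained at some $(\lambda,c)$, and the corresponding integrand, normalized, is the unique capacity achieving output density. The capacity achieving input is unique as well. With $W:=1/(2\lambda)$ and $\omega_1:=\min\Lambda_+$, as $P\to\infty$ we have $W=V+o(1)$,
\[
f_X(x)=(1+o(1))\frac{\gamma_W(x)}{M(x/W)}\ \text{ uniformly in }x\in\R,\qquad\text{and}\qquad\Delta(P)=(1+o(1))\,e^{-\omega_1^2V}.
\]
\end{theorem}

An exact formula for the input density $f_X$ is given in Lemma~\ref{lem:deconv}. The hypotheses and (a) hold, for example, for all densities proportional to $(\nu^2-z^2)^{\mu-1/2}$ on $(-\nu,\nu)$ with $\mu>-1/2$. Indeed, $M(i\omega)$ is then a multiple of $J_\mu(\nu\omega)/(\nu\omega)^\mu$, whose zeros are real and simple with spacings tending to $\pi/\nu$ \cite[Chapter XV]{Watson}. This family contains the uniform law, the semicircle law, and the arcsine law of a sinusoidal interferer with random phase. On the other hand, (a) forces $Z$ to be symmetric, by \eqref{eq:product} below.

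Our last result concerns log-concave noise. It locates the capacity within an exponentially small error uniformly over this class, and it solves an extremal channel at every power. That channel differs from the exponential noise channel of \cite{Verdu}, where inputs are nonnegative and their mean is constrained.

\begin{theorem}\label{thm:lc}
Let $d=1$ and $\sigma=1$.
\begin{enumerate}
\item As $P\to\infty$, the supremum of $\Delta(P)$ over all log-concave noises is $e^{-(1/2+o(1))P}$. This rate is attained by $Z=E-1$, where $E$ is a standard exponential variable.
\item Let $Z=E-1$ and $S(W):=\gamma_W(W-1)+\int_{-\infty}^{W-1}\gamma_W$. For every $P>0$, the equation $W+\gamma_W(W-1)/S(W)=P+1$ has a solution $W>0$, and
\[
C(P)=\frac12\log(2\pi W)+\frac{P+1}{2W}+\log S(W)-1 .
\]
The capacity is achieved when $X-1$ has density $(1-x/W)\gamma_W(x)/S(W)$ on $(-\infty,W-1]$.
\end{enumerate}
\end{theorem}

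\section{Discussion}

Theorem~\ref{thm:main} reduces the exponent of the gap, for an arbitrary additive channel, to locating the zeros of one function. A consequence is that smoothness of the noise density plays no role. Adding an independent Gaussian to $Z$ changes neither $\Rt$ nor the zeros of $M$, so it leaves the exponent unchanged. The same remark shows that the exponent is positive for every noise with an exponential moment, however rough its density, since $M(0)=1$.

Several questions remain. Theorem~\ref{thm:main} gives the exponent but not the subexponential factor, which we find only in the setting of Theorem~\ref{thm:exact} (and, through an exact formula, for exponential noise). When the tail is irregular and $R=\Rt$, we determine only the lower limit. The power threshold in Theorem~\ref{thm:exact} is not explicit. For uniform noise it is zero by \cite{Zhang}, and it would be interesting to know which other noises share this property. Multiple zeros, as for triangular noise, are covered by Theorem~\ref{thm:main} but not by Theorem~\ref{thm:exact}.

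\section{Proofs}

\subsection{The exponent of the gap}

We first relate $\Delta$ to the relative entropy of the output from a Gaussian. The second item lets us ignore the power constraint when constructing inputs.

\begin{lemma}\label{lem:basic}
Let $P>0$ and $V=P+\sigma^2$.
\begin{enumerate}
\item A maximizer $X_P$ of \eqref{eq:cap} exists, and every maximizer satisfies $D(X_P+Z\|\gamma_V)\le\Delta(P)$.
\item Let $0<\varepsilon<1/6$, $\eta=\sqrt{6\varepsilon}$ and $W_\pm=Ve^{\pm\eta}$. If there are square integrable $X_\pm$ with $D(X_\pm+Z\|\gamma_{W_\pm})\le\varepsilon$, then $\Delta(P)\le7d\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The admissible input laws form a weakly compact set. With $c=\int e^{-|y|}\dd y$, we have $h(Y)=\E|Y|+\log c-D(Y\|e^{-|y|}/c)$. On this set $\E|Y|$ is continuous, by uniform integrability, and relative entropy is lower semicontinuous. So a maximizer exists. The inequality follows from
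\[
D(Y\|\gamma_V)=\frac d2\log(2\pi V)+\frac{\E|Y|^2}{2V}-h(Y).
\]

For the second item, let $Y_\pm=X_\pm+Z$, $U_\pm=\E|Y_\pm|^2/d$ and $x_\pm=\log(U_\pm/W_\pm)$. Then
\[
D(Y_\pm\|\gamma_{W_\pm})=\Bigl[\frac d2\log(2\pi eU_\pm)-h(Y_\pm)\Bigr]+\frac d2\bigl(e^{x_\pm}-1-x_\pm\bigr).
\]
Both terms are nonnegative, so both are at most $\varepsilon$. Since $e^x-1-x\ge\min(x^2,1)/3$, we get $|x_\pm|\le\eta$. Hence $Ve^{-2\eta}\le U_-\le V\le U_+\le Ve^{2\eta}$. Let $U$ be a random variable with values $U_\pm$ and mean $V$, and let $X$ be the corresponding mixture of $X_\pm$. Then $\E|X|^2=dP$. Hoeffding's lemma applied to $\log U$ gives $\log V\le\E\log U+(4\eta)^2/8=\E\log U+12\varepsilon$. By concavity of entropy, $h(X+Z)\ge\frac d2\log(2\pi eV)-6d\varepsilon-\varepsilon$.
\end{proof}

Both halves of the proof use the following weight. For $r>0$ and $s\in\C^d$, let
\begin{equation}\label{eq:u}
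u_r(s):=\max_{t\in\R^d,\ |t|\le r}\Bigl\{\frac{|t|^2-r^2}4-\frac12\re\bigl[(s-t)\cdot(s-t)\bigr]\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:u}
The function $u_r$ is continuous and plurisubharmonic. For $|b|\le r$,
\[
u_r(s)=\frac{|a|^2}2-w(|b|),\qquad w(\beta):=\begin{cases}r^2/4-\beta^2/2,&0\le\beta\le r/2,\\ (r-\beta)^2/2,&r/2\le\beta\le r,\end{cases}
\]
and $u_r(s)<0$ if and only if $\sfN(s)<r$. The function $w$ is strictly decreasing and $0\le w(\beta)\le(r-\beta)^2/2$.
\end{lemma}

\begin{proof}
A maximum of a compact continuous family of pluriharmonic functions is continuous and plurisubharmonic. Expanding \eqref{eq:u} gives
\begin{equation}\label{eq:u2}
u_r(s)=\frac{|a|^2-|b|^2}2-\frac{r^2}4+\max_{|t|\le r}\Bigl\{b\cdot t-\frac{|t|^2}4\Bigr\}.
\end{equation}
The maximum is at $t=2b$ if $|b|\le r/2$, and at $t=rb/|b|$ otherwise. This yields the formula. The upper bound on $w$ follows from $(r-\beta)^2/2-(r^2/4-\beta^2/2)=(r/2-\beta)^2$.

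If $|b|\le r/2$, then $u_r(s)<0$ means $2|s|^2<r^2$. For $|a|\ge|b|$ this is $\sfN(s)<r$, and for $|a|<|b|$ both conditions hold. If $r/2<|b|\le r$, then $u_r(s)<0$ means $|a|+|b|<r$. For $|a|\le|b|$ this is $\sfN(s)<r$, and for $|a|>|b|$ both conditions fail.
\end{proof}

In the next three lemmas $V\ge2$ is a free parameter, and $F\lesssim G$ means $F\le CV^CG$ for a constant $C$ that does not depend on $V$ or on the variables $s,x,y$. Constants may change from line to line.

An input need not have exponential moments, so the identity $\E e^{s\cdot Y}=M(s)\E e^{s\cdot X}$ cannot be used directly. The next lemma gives a truncated substitute.

\begin{lemma}\label{lem:converse}
Let $r>0$ and let $\cV\subset[2,\infty)$ be unbounded. Suppose that for each $V\in\cV$ there is an input $X$, depending on $V$, with
\begin{equation}\label{eq:hyp}
D(X+Z\|\gamma_V)\le e^{-r^2V/2}.
\end{equation}
Then
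\begin{equation}\label{eq:Xtail}
\PP(|X|>x)\lesssim e^{-x^2/(2V)}\qquad(0\le x\le rV).
\end{equation}
If moreover $\E e^{r|Z|}<\infty$, then $\Psi_V(s):=e^{-Vs\cdot s/2}\,\E[e^{s\cdot X};|X|\le rV]$ satisfies
\begin{equation}\label{eq:key}
|M(s)\Psi_V(s)-1|\lesssim e^{Vu_r(s)}\qquad(|b|\le r).
\end{equation}
In this case $M$ has no zero with $\sfN(s)<r$, and these inputs satisfy \eqref{eq:tilt} along $\cV$ for every $|b|<r$.
\end{lemma}

\begin{proof}
Let $g$ be the density of $Y$ and write $\gamma=\gamma_V$. Relative entropy dominates squared Hellinger distance, so $\int(\sqrt g-\sqrt\gamma)^2\le D(Y\|\gamma)$. Since $g\le2\gamma+2(\sqrt g-\sqrt\gamma)^2$, every Borel set $H$ satisfies
\begin{equation}\label{eq:sets}
\PP(Y\in H)\le2\int_H\gamma+2D(Y\|\gamma).
\end{equation}
Choose $L$ with $\PP(|Z|\le L)\ge1/2$. Then $\PP(|X|>x)\le2\PP(|Y|>x-L)$. Now \eqref{eq:Xtail} follows from \eqref{eq:sets}, the Gaussian tail bound $\int_{|y|>z}\gamma\le C(1+z^2/V)^{d/2}e^{-z^2/(2V)}$, and $(x-L)_+^2\ge x^2-2rLV$. Integrating \eqref{eq:Xtail} gives
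\begin{equation}\label{eq:Xmgf}
\E[e^{r|X|};|X|\le rV]\le1+\int_0^{rV}re^{rx}\,\PP(|X|>x)\dd x\lesssim e^{r^2V/2}.
\end{equation}

Let $B=\{|y|\le rV\}$ and $\epsilon=e^{(r|b|-r^2/2)V}$. By independence, $e^{Vs\cdot s/2}M(s)\Psi_V(s)=\E[e^{s\cdot Y};X\in B]$. We compare this with $\int e^{s\cdot y}\gamma=e^{Vs\cdot s/2}$ in three steps.

First, we replace the event $X\in B$ by $Y\in B$. By \eqref{eq:Xtail},
\[
\E[e^{b\cdot Y};Y\in B,X\notin B]\le e^{r|b|V}\,\PP(X\notin B)\lesssim\epsilon .
\]
If $Y\notin B$, then $e^{b\cdot Y}\le e^{-(r-|b|)rV}e^{r|X|}e^{r|Z|}$. So \eqref{eq:Xmgf} gives $\E[e^{b\cdot Y};X\in B,Y\notin B]\lesssim\epsilon$.

Second, we replace $g$ by $\gamma$ on $B$. We have $|g-\gamma|\le(\sqrt g-\sqrt\gamma)^2+2\sqrt\gamma\,|\sqrt g-\sqrt\gamma|$. By Cauchy--Schwarz,
\[
\int_Be^{b\cdot y}|g-\gamma|\le\epsilon+2e^{-r^2V/4}\Bigl(\int_Be^{2b\cdot y}\gamma\Bigr)^{1/2}\lesssim\epsilon+\exp\Bigl(V\Bigl[-\frac{r^2}4+\max_{|t|\le r}\Bigl\{b\cdot t-\frac{|t|^2}4\Bigr\}\Bigr]\Bigr).
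\]

Third, we replace $B$ by $\R^d$. This costs $\int_{B^c}e^{b\cdot y}\gamma\le e^{V|b|^2/2}\int_{|y|>(r-|b|)V}\gamma\lesssim\epsilon$.

Multiply these errors by $|e^{-Vs\cdot s/2}|=e^{V(|a|^2-|b|^2)/2}$. The term $\epsilon$ becomes $e^{V(|a|^2-(r-|b|)^2)/2}$, which is at most $e^{Vu_r(s)}$ by Lemma~\ref{lem:u}. The remaining term becomes $e^{Vu_r(s)}$ by \eqref{eq:u2}. This proves \eqref{eq:key}.

If $\sfN(s)<r$, then $u_r(s)<0$, so $M(s)\Psi_V(s)\to1$ and $M(s)\ne0$. Finally, for $|b|<r$ and $\xi\in\R^d$, \eqref{eq:key} at $s=b+i\xi/\sqrt V$ gives
\[
\E\bigl[e^{b\cdot X-V|b|^2/2}e^{i\xi\cdot(X-Vb)/\sqrt V};X\in B\bigr]=e^{-|\xi|^2/2}\,\Psi_V(s)\longrightarrow\frac{e^{-|\xi|^2/2}}{M(b)}.
\]
L\'evy's continuity theorem yields \eqref{eq:tilt}. The restriction $X\in B$ has no effect there for large $V$, because $\psi$ has compact support.
\end{proof}

The exponential moment assumed above can be obtained by bootstrapping. By \eqref{eq:tilt}, the input must have nearly Gaussian mass out to distance $\Rt V$. The tail of the noise then carries too much mass further out.

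\begin{lemma}\label{lem:tail}
Let $r>\Rt$, and suppose that \eqref{eq:hyp} can be satisfied for every $V$ in an unbounded set $\cV$. Then there is $c>0$ such that
\[
\liminf_{V\to\infty,\ V\in\cV}\,-\frac1{cV}\log\PP(|Z|>cV)>\Rt .
\]
Consequently, $\cV$ does not contain a half-line, and the lower limit in \eqref{eq:Rt} is not a limit.
\end{lemma}

\begin{proof}
Write $\tau=\Rt$, and fix $0<\varepsilon<r$ and a unit vector $\theta$. We claim that for large $V\in\cV$,
\begin{equation}\label{eq:Xlower}
\PP\bigl(\theta\cdot X\ge(\tau-\varepsilon)V\bigr)\ge\tfrac12e^{-\tau^2V/2}.
\end{equation}
If $\tau=0$, this follows from \eqref{eq:Xtail}. Otherwise choose $(\tau-\varepsilon)_+<\beta<r'<\tau$ and apply Lemma~\ref{lem:converse} with $r'$ in place of $r$. By \eqref{eq:tilt} with $b=\beta\theta$, there is $c'>0$ with $\PP(|X-V\beta\theta|\le\sqrt V)\ge c'e^{-\beta^2V/2-\beta\sqrt V}$ for large $V\in\cV$. This implies \eqref{eq:Xlower}.

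By \eqref{eq:sets}, $\PP(\theta\cdot Y\ge rV)\le4e^{-r^2V/2}$. Independence and \eqref{eq:Xlower} then give
\[
\PP\bigl(\theta\cdot Z\ge(r-\tau+\varepsilon)V\bigr)\le8e^{-(r^2-\tau^2)V/2}.
\]
Take finitely many unit vectors $\theta$ such that $|z|\le(1+\varepsilon)\max_\theta\theta\cdot z$ for all $z$, and put $c=(1+\varepsilon)(r-\tau+\varepsilon)$. By a union bound, the lower limit in the statement is at least $(r^2-\tau^2)/(2c)$. As $\varepsilon\downarrow0$ this tends to $(r+\tau)/2>\tau$.
\end{proof}

We now construct inputs that match these obstructions. Formally, the ideal input has Laplace transform $e^{Vs\cdot s/2}/M(s)$. Approximate deconvolution with finitely many correction terms is used in the theory of mixture models to obtain polynomial rates \cite{KRV}. To reach the sharp exponential rate, we replace $1/M$ by a holomorphic function that nearly reverses \eqref{eq:key}. We do this by cutting off and solving a $\bar\partial$ equation, a standard device in complex approximation. The result we need is \cite[Theorem 4.4.2]{Hormander}: if $\Omega\subset\C^d$ is open and pseudoconvex (for instance convex), $\phi$ is plurisubharmonic on $\Omega$, and $\zeta$ is a $\bar\partial$-closed $(0,1)$-form with $\int_\Omega|\zeta|^2e^{-\phi}<\infty$, then $\bar\partial v=\zeta$ has a solution with
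\begin{equation}\label{eq:hormander}
\int_\Omega|v|^2e^{-\phi}(1+|s|^2)^{-2}\le\int_\Omega|\zeta|^2e^{-\phi}.
\end{equation}

\begin{lemma}\label{lem:achieve}
Let $0<\rho<r'$ and $A\ge1$. Let $Z$ be any random vector, not necessarily centered, such that
\[
\E e^{r'|Z|}\le A\qquad\text{and}\qquad|M(s)|\ge1/A\ \text{ whenever }\sfN(s)\le r'.
\]
Then for every $V\ge V_0$ there is an input $X$ with density at most $8A^2\gamma_V$ such that
\[
D(X+Z\|\gamma_V)\le CV^Ce^{-\rho^2V/2}.
\]
The constants $V_0$ and $C$ depend only on $d,\rho,r',A$.
\end{lemma}

\begin{proof}
All constants below depend only on $d,\rho,r',A$. Put $r=(\rho+r')/2$, $\kappa=\rho^2/r^2<1$, $u=u_r$, $\gamma=\gamma_V$ and $\Omega=\{s:|b|<r\}$. Note that $|M|\le A$ on $\Omega$.

\emph{Step 1: an approximate reciprocal of $M$.}
Fix a smooth $\chi:\C^d\to[0,1]$ that equals $1$ on $\{\sfN\le r\}$ and has compact support in $\{\sfN<r'\}$. The function $\chi/M$, extended by zero, is smooth. The form $\zeta=\bar\partial(\chi/M)=\bar\partial\chi/M$ is closed, bounded and compactly supported. By Lemma~\ref{lem:u}, it vanishes at all points of $\Omega$ where $u<0$. So \eqref{eq:hormander} with $\phi=2\kappa Vu$ gives a solution of $\bar\partial v=\zeta$ with
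\[
\int_\Omega|v|^2e^{-2\kappa Vu}(1+|s|^2)^{-2}\le C.
\]
The functions
\[
G:=\chi/M-v,\qquad F:=MG-1=(\chi-1)-Mv
\]
are holomorphic on $\Omega$. Also $|\chi-1|\le e^{\kappa Vu}$ on $\Omega$, because $\chi=1$ where $u<0$.

Let $|b|\le\rho$. For large $V$ the ball of radius $1/V$ around $s$ lies in $\Omega$, and $Vu$ varies on it by at most $C(1+|a|)$. The mean value inequality for $|F|^2$ and $|G|^2$ on this ball gives
\begin{equation}\label{eq:FG}
|F(s)|\lesssim e^{C|a|+\kappa Vu(s)},\qquad|G(s)|\lesssim e^{C|a|+\kappa V|a|^2/2}\qquad(|b|\le\rho).
\end{equation}
For the second bound we used $|\chi/M|\le A$ and $u\le|a|^2/2$.

\emph{Step 2: inversion.}
For $H\in\{1,F,G\}$ define
\[
\cI H(x):=(2\pi)^{-d}\int_{\R^d}H(s)\,e^{Vs\cdot s/2-s\cdot x}\dd a,\qquad s=b+ia,\quad|b|\le\rho .
\]
Since $\kappa<1$, the integrand has Gaussian decay in $a$, uniformly in $b$. By Cauchy's theorem the integral does not depend on $b$. We have $\cI1=\gamma$, and Fubini's theorem together with $MG=1+F$ gives
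\begin{equation}\label{eq:conv}
\E[\cI G(y-Z)]=\gamma(y)+\cI F(y).
\end{equation}
Let $B=\{|x|\le\rho V\}$. We use three choices of $b$.

For $y=tV\in B$, take $b=t/2$. Then $u(s)=|a|^2/2+|t|^2/8-r^2/4$, and
\[
\kappa u(s)+\re\Bigl(\frac{s\cdot s}2-s\cdot t\Bigr)\le-\frac{(1-\kappa)|a|^2}2-\frac{\rho^2}4-\frac{|t|^2}4 .
\]
By \eqref{eq:FG},
\begin{equation}\label{eq:err}
|\cI F(y)|^2/\gamma(y)\lesssim e^{-\rho^2V/2}\qquad(y\in B).
\end{equation}

For $x\notin B$, take $b=\rho x/|x|$. Then $|\cI G(x)|\lesssim e^{\rho^2V/2-\rho|x|}$, and hence
\begin{equation}\label{eq:out}
\int_{B^c}|\cI G|\lesssim e^{-\rho^2V/2}.
\end{equation}

For $x=tV\in B$, take $b=t$. Then $\cI G(x)=\gamma(x)\,\E G(t+i\Xi)$, where $\Xi\sim\mathcal N(0,I_d/V)$. Let $w_0=w(\rho)>0$. By \eqref{eq:FG}, the event $|\Xi|^2>w_0$ contributes an exponentially small amount to this expectation. If $|a|^2\le w_0$, then $u(t+ia)\le-w_0/2$. Hence $|M(t+ia)|\ge1/A$, and $G-1/M=F/M$ is exponentially small at $t+ia$. Moreover $|1/M(t+ia)-1/M(t)|\le A^2|a|\,\E[|Z|e^{\rho|Z|}]\le C|a|$. Thus $\E G(t+i\Xi)=1/M(t)+O(V^{-1/2})$, uniformly in $|t|\le\rho$. As $1/A\le M(t)\le A$, for large $V$ we obtain
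\begin{equation}\label{eq:pos}
\gamma/(2A)\le\re\cI G\le2A\gamma\qquad\text{on }B.
\end{equation}

\emph{Step 3: the input.}
Let $k=\mathbf 1_B\re\cI G$ and $m=\int k$. By \eqref{eq:pos}, $k\ge0$, and $m\ge1/(4A)$ for large $V$. Let $X$ have density $k/m\le8A^2\gamma$. The output has density $g/m$, where $g(y)=\E k(y-Z)$. With $J(x)=x\log x-x+1\ge0$,
\begin{equation}\label{eq:J}
m\,D(X+Z\|\gamma)+J(m)=\int\gamma\,J(g/\gamma).
\end{equation}
It remains to show that the right-hand side is $\lesssim e^{-\rho^2V/2}$.

For every $b\in\R^d$ we have $\gamma(x)\le(2\pi V)^{-d/2}e^{V|b|^2/2-b\cdot x}$. Therefore
\begin{equation}\label{eq:gup}
g(y)\le2A^2(2\pi V)^{-d/2}e^{V|b|^2/2-b\cdot y}\qquad(|b|\le\rho).
\end{equation}
On $B^c$, the choices $b=0$ and $b=\rho y/|y|$ give $\log(g/\gamma)\le C+|y|^2/(2V)$ and $g\le Ce^{\rho^2V/2-\rho|y|}$. So
\[
\int_{B^c}\gamma\,J(g/\gamma)\le\int_{B^c}\Bigl[\gamma+\Bigl(C+\frac{|y|^2}{2V}\Bigr)g\Bigr]\lesssim e^{-\rho^2V/2}.
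\]
On $B$, the choice $b=y/V$ gives $g\le2A^2\gamma$, and hence $\gamma J(g/\gamma)\le C(\sqrt g-\sqrt\gamma)^2$. Let $\tilde g=(\gamma+\re\cI F)_+$. Then
\[
(\sqrt g-\sqrt\gamma)^2\le2|g-\tilde g|+\frac{2(\tilde g-\gamma)^2}\gamma\le2\,|g-\gamma-\re\cI F|+\frac{2|\cI F|^2}\gamma .
\]
By \eqref{eq:conv}, the integral of $|g-\gamma-\re\cI F|$ is at most $\int_{B^c}|\cI G|$. Thus \eqref{eq:err} and \eqref{eq:out} give $\int_B\gamma J(g/\gamma)\lesssim e^{-\rho^2V/2}$.
\end{proof}

With these lemmas in hand we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item~\ref{it:exp}.} Let $0<\rho_0<\rho<r'<R$. Then $\E e^{r'|Z|}<\infty$, and $M$ has no zero on the compact set $\{\sfN\le r'\}$. So Lemma~\ref{lem:achieve} applies for some $A$. Take $\varepsilon=e^{-\rho_0^2V/2}$ in Lemma~\ref{lem:basic}. Since $W_\pm/V\to1$, Lemma~\ref{lem:achieve} at the variances $W_\pm$ supplies the inputs $X_\pm$ for large $V$. Hence
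\begin{equation}\label{eq:upper}
\Delta(P)\le7d\,e^{-\rho_0^2V/2}
\end{equation}
for all $V$ above a threshold depending only on $d,\rho_0,\rho,r',A$. So the lower limit is at least $R^2/2$. For $R=0$ this bound follows from Item~\ref{it:poly}, whose proof below is independent.

Conversely, suppose $R<\infty$. For $r>R$, let $\cV_r$ be the set of $V\ge2$ with $\Delta(P)\le e^{-r^2V/2}$. By Lemma~\ref{lem:basic}, the inputs $X_P$ satisfy \eqref{eq:hyp} on $\cV_r$. If $\Rz<\Rt$, then $\cV_r$ is bounded for each $r\in(\Rz,\Rt)$ by Lemma~\ref{lem:converse}, so even the upper limit is at most $R^2/2$. Otherwise $R=\Rt$. By Lemma~\ref{lem:tail}, $\cV_r$ contains no half-line, so the lower limit is at most $R^2/2$. If \eqref{eq:Rt} is a limit, the same lemma shows that $\cV_r$ is bounded, and again the upper limit is at most $R^2/2$.

\emph{Item~\ref{it:input}.} Choose $r\in(|b|,R)$. By Item~\ref{it:exp} and Lemma~\ref{lem:basic}, $X_P$ satisfies \eqref{eq:hyp} for all large $V$. Apply Lemma~\ref{lem:converse}.

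\emph{Item~\ref{it:poly}.} Let $p\ge2$ satisfy $\E|Z|^p<\infty$. Fix $0<\delta<1/2$, put $L=V^{1/2-\delta}$, and let $Z'$ have the law of $Z$ conditioned on $|Z|\le L$. Since $|Z'/L|\le1$, the moment generating function of $Z'/L$ is within $e^{|s|}-1$ of $1$. So Lemma~\ref{lem:achieve} applies to $Z'/L$ with $r'=1/2$, $\rho=1/4$, $A=3$ and variance $V/L^2=V^{2\delta}$. Rescaling, we obtain $X$ with density at most $72\gamma_V$ such that $D(X+Z'\|\gamma_V)$ decays faster than any power of $V$. The density bound gives $|\E X|\le C\sqrt V$, and so for every $z\in\R^d$,
\[
D(X+z\|\gamma_V)=D(X\|\gamma_V)+\frac{2z\cdot\E X+|z|^2}{2V}\le C\Bigl(1+\frac{|z|^2}V\Bigr).
\]
For $|z|>L$ this is at most $2C(|z|/L)^p$. By convexity of relative entropy,
\[
D(X+Z\|\gamma_V)\le D(X+Z'\|\gamma_V)+2CL^{-p}\,\E|Z|^p=O\bigl(V^{-p(1/2-\delta)}\bigr).
\]
This holds for all large $V$, so Lemma~\ref{lem:basic} gives the same order for $\Delta(P)$. Thus the lower limit is at least $\alpha/2$.

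Conversely, suppose that $\Delta(P)\le V^{-\beta}$ for all large $P$, where $\beta>0$. By Chebyshev's inequality $\PP(|X_P|\le\sqrt{2dV})\ge1/2$. By \eqref{eq:sets}, which holds for any output, we get for large $V$
\[
\PP\bigl(|Z|>2V^{1/2+\delta}\bigr)\le2\,\PP\bigl(|X_P+Z|>V^{1/2+\delta}\bigr)\le5V^{-\beta}.
\]
Hence $\alpha\ge2\beta/(1+2\delta)$. Letting $\delta\downarrow0$ gives $\beta\le\alpha/2$.
\end{proof}

\subsection{The exact capacity}

In this subsection the hypotheses of Theorem~\ref{thm:exact} are in force and $|Z|\le\nu$. Note that $\Lambda=-\Lambda$ and $0\notin\Lambda$. Put $K=1+9/\ell$. Let $\cA$ be the Banach algebra of functions
\[
\psi(y)=\sum_{\xi\in\R}m_\xi e^{i\xi y},\qquad m_\xi=m_{-\xi}\in\R,\qquad\|\psi\|:=\sum_\xi|m_\xi|e^{2K|\xi|}<\infty,
\]
and let $\cA_\Lambda$ be the closed subspace with frequencies in $\Lambda$. For a large parameter $W$, write $q=e^{-\omega_1^2W/2}$, with $q=0$ if $\Lambda$ is empty.

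For uniform noise the program \eqref{eq:CL} is solved in \cite{Zhang} by periodization. Since $\Lambda$ need not lie in a lattice, we solve it by a fixed point argument.

\begin{lemma}\label{lem:gibbs}
For all large $W$ there is $\varphi_W\in\cA_\Lambda$ with $\|\varphi_W\|=O(q)$ and the following properties. Let $S_W=\int\gamma_We^{\varphi_W}$, $g_W=\gamma_We^{\varphi_W}/S_W$ and $V(W)=\int y^2g_W$.
\begin{enumerate}
\item The Fourier transform of $g_W$ vanishes on $\Lambda$.
\item $S_W=1-(1+o(1))q^2$. The function $V(W)$ is continuous and equals $W+O(W^2q^2)$. In particular, it takes all large values.
\item If $V=V(W)$, then the infimum in \eqref{eq:CL} is attained at $\lambda=1/(2W)$ and the cosine coefficients of $\varphi_W$, and $C_\Lambda(P)=h(g_W)-h(Z)$. Any admissible input achieving the rate $C_\Lambda(P)$ has output density $g_W$.
\item For every $A>0$ there is a finite sum $\sum_{\mu,\xi}c_{\mu,\xi}e^{-\mu W}e^{i\xi y}\in\cA$, over distinct pairs $(\mu,\xi)\in[0,\infty)\times\R$, which is within $O(e^{-AW})$ of $e^{\varphi_W}$ in norm. The pairs and the coefficients do not depend on $W$, and $c_{0,0}=1$.
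\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda$ is empty, take $\varphi_W=0$. Otherwise define $T=T_W:\cA\to\cA_\Lambda$ by
\[
T\psi:=\sum_{\omega\in\Lambda}\Bigl(\int\psi(x)e^{-i\omega x}\gamma_W(x)\dd x\Bigr)e^{i\omega y}=\sum_{\omega\in\Lambda}\sum_\xi m_\xi\,e^{-W(\omega-\xi)^2/2}e^{i\omega y}.
\]
Since $\Lambda$ is separated, $\sum_{\omega\in\Lambda}e^{2K|\omega-\xi|-W(\omega-\xi)^2/2}$ is bounded uniformly in $\xi\in\R$ and $W\ge1$. Hence $\|T\|\le C$. The same estimate shows that $T_W$ is norm continuous in $W$, and that
\[
\|T\psi-\psi\|\le Ce^{-\ell^2W/2}\|\psi\|\quad(\psi\in\cA_\Lambda),\qquad\|T1-2q\cos(\omega_1y)\|=o(q).
\]
Item 1 says that $Te^{\varphi_W}=0$, that is, $\varphi_W$ is a fixed point in $\cA_\Lambda$ of
\[
\Phi(\varphi):=\varphi-Te^\varphi=-T1+(\varphi-T\varphi)-T(e^\varphi-1-\varphi).
\]
On the ball of radius $\varrho\le1$, the map $\Phi$ has Lipschitz constant at most $C(e^{-\ell^2W/2}+\varrho)$. For a small fixed $\varrho$ and large $W$, it is a $\frac12$-contraction of this ball. Its fixed point $\varphi_W$ depends continuously on $W$. This point and all iterates $\Phi^n(0)$ have norm at most $2\|T1\|=O(q)$. The fixed point equation then gives $\|\varphi_W+2q\cos(\omega_1y)\|=o(q)$.

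For Item 2, we use $\int\gamma_We^{i\omega y}=e^{-W\omega^2/2}$ to get $\int\gamma_W\varphi_W=-(2+o(1))q^2$ and $\int\gamma_W\varphi_W^2=(2+o(1))q^2$. Expanding the exponential gives the claim on $S_W$. Similarly, $\int(y^2-W)\gamma_We^{i\omega y}=-W^2\omega^2e^{-W\omega^2/2}$ gives $\int(y^2-W)\gamma_We^{\varphi_W}=O(W^2q^2)$. Continuity of $V(W)$ follows from that of $\varphi_W$.

For Item 3, Gibbs' inequality and Item 1 give $h(g_W)-h(Z)\le C_\Lambda(P)$, and the parameters of $g_W$ give equality in \eqref{eq:CL}. Every admissible output has $\E\varphi_W(Y)=0$ and $\E Y^2\le V$. So $D(Y\|g_W)\le h(g_W)-h(Y)$, which proves the last assertion.

For Item 4, call a family $(\psi_W)$ in $\cA$ \emph{expandable} if it admits finite approximations of the stated form for every $A$, with no condition on $c_{0,0}$. Sums and products of expandable families are expandable. So is $T_W\psi_W$: the operators $T_W$ are uniformly bounded, and for each frequency $\xi$, dropping the $\omega$ with $(\omega-\xi)^2/2>A$ leaves finitely many terms and costs $O(e^{-AW})$. If $\psi_W$ is expandable and $\|\psi_W\|=O(q)$, then $e^{\psi_W}$ is expandable by Taylor's formula. By induction, each $\Phi^n(0)$ is expandable. On the ball of radius $2\|T1\|$ the Lipschitz constant of $\Phi$ is $O(e^{-cW})$ for some $c>0$. Hence $\|\varphi_W-\Phi^n(0)\|=O(e^{-ncW})$ for each $n$. So $\varphi_W$ and $e^{\varphi_W}$ are expandable. Finally, $c_{0,0}=1$ because $e^{\varphi_W}\to1$ in $\cA$.
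\end{proof}

To decide whether $g_W$ is an output density, we have to divide by $M$. The next lemma controls this division uniformly in the real part of $s$.

\begin{lemma}\label{lem:product}
Assume (a). For $b\ne0$,
\[
\frac{M(b)}{|M(b+ia)|}\le4\Bigl(1+\frac1{|b|}\Bigr)e^{K|a|}.
\]
If $a$ is at distance at least $\ell/2$ from $\Lambda$, the ratio is at most $4e^{K|a|}$ for all $b\in\R$.
\end{lemma}

\begin{proof}
The function $M$ is entire of exponential type, with $M(0)=1$ and $M'(0)=0$. By Hadamard's theorem,
\begin{equation}\label{eq:product}
M(s)=\prod_{\omega\in\Lambda_+}\Bigl(1+\frac{s^2}{\omega^2}\Bigr).
\end{equation}
We may assume $a>0$. The ratio equals $\prod_\omega Q_\omega$, where $Q_\omega=(\omega^2+b^2)/|\omega^2+s^2|$.

For $\omega\ge2a$, taking the real part in the denominator gives $\log Q_\omega\le-\log(1-a^2/\omega^2)\le2a^2/\omega^2$. By separation, these terms sum to at most $1/2+a/\ell$.

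For $\omega<2a$, we use $|\omega^2+s^2|=|s-i\omega||s+i\omega|$ and $|s+i\omega|^2\ge b^2+\omega^2$ to get
\[
Q_\omega^2\le\frac{b^2+4a^2}{b^2+(a-\omega)^2},\qquad\text{so}\qquad Q_\omega\le\min\Bigl\{\frac{2a}{|a-\omega|},\ 1+\frac{2a}{|b|}\Bigr\}.
\]
At most one $\omega$ has $|a-\omega|<\ell/2$, and for it we use the second bound. For the others, the first bound gives $\sum\log Q_\omega\le2\sum_{j\ge1}\log_+\bigl(4a/(j\ell)\bigr)\le8a/\ell$. The ratio is therefore at most $e^{1/2+9a/\ell}(1+2a/|b|)$, and the last factor is absent if no $\omega$ is within $\ell/2$ of $a$. Both claims follow.
\end{proof}

We can now write down the capacity achieving input and check that it is positive.

\begin{lemma}\label{lem:deconv}
Assume (a), and let $L_W(s)=\int e^{sy}\gamma_W(y)e^{\varphi_W(y)}\dd y$. For large $W$,
\begin{equation}\label{eq:fX}
f_X(x):=\frac1{2\pi S_W}\int_\R\frac{L_W(b+ia)}{M(b+ia)}\,e^{-(b+ia)x}\dd a
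\end{equation}
does not depend on $b\ne0$ and is a probability density whose output density is $g_W$. As $W\to\infty$, $f_X(x)=(1+o(1))\gamma_W(x)/M(x/W)$ uniformly in $x\in\R$.
\end{lemma}

\begin{proof}
Writing $e^{\varphi_W}=\sum m_\xi e^{i\xi y}$, we have
\begin{equation}\label{eq:L}
L_W(s)=\sum_\xi m_\xi\,e^{W(s+i\xi)^2/2},\qquad|L_W(s)|\le Ce^{Wb^2/2-2K|a|}.
\end{equation}
This entire function vanishes on $i\Lambda$, so $L_W/M$ is entire. By Lemma~\ref{lem:product} the integral in \eqref{eq:fX} converges. It does not depend on $b$, by Cauchy's theorem on rectangles whose horizontal sides stay at distance $\ell/2$ or more from $i\Lambda$. The function $f_X$ is real by conjugate symmetry. Fubini's theorem and Fourier inversion give $\E f_X(y-Z)=g_W(y)$.

It remains to prove the asymptotic formula. That formula implies $f_X>0$, and then $\int f_X=\int g_W=1$ by Tonelli's theorem. Let $t=x/W$, let $\varsigma\in\{\pm1\}$ satisfy $\varsigma t\ge0$, and take $b=t+\varsigma/W$. Then $|b|\ge1/W$ and $M(t)\le e^{\nu/W}M(b)$. So Lemma~\ref{lem:product} gives
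\begin{equation}\label{eq:ratio}
\frac{M(t)}{|M(b+ia)|}\le CWe^{K|a|}.
\end{equation}
Let $\Xi\sim\mathcal N(0,1/W)$, and split $e^{\varphi_W}=1+(e^{\varphi_W}-1)$ in \eqref{eq:L}. The contribution of the constant $1$ to $S_Wf_X(x)M(t)/\gamma_W(x)$ is
\[
e^{1/(2W)}\,\E\Bigl[e^{i\varsigma\Xi}\frac{M(t)}{M(b+i\Xi)}\Bigr].
\]
Since $|Z|\le\nu$, we have $|M(b+ia)/M(t)-1|\le e^{\nu(|a|+1/W)}-1$. We use this on the event $|\Xi|\le W^{-1/4}$ and \eqref{eq:ratio} on its complement. The contribution therefore tends to $1$, uniformly in $t$. If $m'_\xi$ are the coefficients of $e^{\varphi_W}-1$, then by \eqref{eq:ratio} the other contribution is at most
\[
CW\sum_\xi|m'_\xi|\,\E e^{K|\Xi-\xi|}\le CW\|e^{\varphi_W}-1\|=O(Wq).
\]
Since $Wq\to0$ and $S_W\to1$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{(a) implies (b), (c) and the remaining assertions.} For large $P$, choose $W$ with $V(W)=V$. The input of Lemma~\ref{lem:deconv} has a positive density, power $V-\sigma^2=P$, and rate $h(g_W)-h(Z)=C_\Lambda(P)$. This proves (b) and (c). By Lemma~\ref{lem:gibbs}, every optimal input has output $g_W$. Its characteristic function is then determined outside the discrete set $\Lambda$, and hence everywhere by continuity. Finally, $D(g_W\|\gamma_W)=-\log S_W$ because $\int g_W\varphi_W=0$. Therefore
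\[
\Delta(P)=D(g_W\|\gamma_V)=-\log S_W-\frac12\Bigl(\frac VW-1-\log\frac VW\Bigr)=(1+o(1))q^2 .
\]
Since $V-W\to0$, this is $(1+o(1))e^{-\omega_1^2V}$.

\emph{(b) implies (a).} By (b) and Lemmas~\ref{lem:basic} and~\ref{lem:gibbs}, for every large $W$ there is an input $X$ with $X+Z\sim g_W$. It has all exponential moments, because $g_W$ does and $Z$ is bounded. Thus $L_W(s)=S_WM(s)\E e^{sX}$ on $\C$, where $L_W$ is as in \eqref{eq:L}; that formula does not require (a). Suppose $M(s)=0$ with $b\ne0$. Dividing the series in \eqref{eq:L} by $e^{Ws^2/2}$ gives
\[
\sum_\xi m_\xi\,e^{W(-a\xi-\xi^2/2+ib\xi)}=0\qquad\text{for all large }W.
\]
Each exponential has modulus at most $e^{Wa^2/2}$. Item 4 of Lemma~\ref{lem:gibbs} with $A=a^2/2+1$ therefore yields a finite sum with
\[
\sum_{\mu,\xi}c_{\mu,\xi}\,e^{W(-\mu-a\xi-\xi^2/2+ib\xi)}\longrightarrow0\qquad(W\to\infty).
\]
Since $b\ne0$, distinct pairs $(\mu,\xi)$ give distinct exponents. The exponent $0$ has coefficient $1$, so the largest real part $\beta$ of an exponent with nonzero coefficient is nonnegative. Dividing by $e^{\beta W}$, we find a nonzero finite trigonometric sum in $W$ that tends to zero. This is impossible, because its mean square is positive.

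\emph{(c) implies (b).} Let $P$ be large, choose $W$ with $V(W)=V$, and let $X_P$ have a positive density $k$ and output density $g$. The function $C$ is concave and nondecreasing, so it has a supergradient $\lambda\ge0$ at $P$. Every square integrable $X$ then satisfies $h(X+Z)-h(Z)-\lambda\E X^2\le C(P)-\lambda P$. It follows that $X_P$ maximizes the left-hand side and that $\lambda\E X_P^2=\lambda P$.

Perturb $k$ to $k(1+\varepsilon\psi)$, with $\psi$ bounded and $\int k\psi=0$. The output density changes by a factor $1+O(\varepsilon)$ and $g\log g$ is integrable, so we may differentiate at $\varepsilon=0$. We find that $\E\log g(x+Z)+\lambda x^2$ is constant for almost every $x$. Hence, for some constant $c$, the function $\vartheta(y)=\log g(y)+\lambda y^2+c$ satisfies
\begin{equation}\label{eq:mean}
\E\,\vartheta(x+Z)=0\qquad\text{for almost every }x\in\R.
\end{equation}
Integrating against $k$ gives $h(g)=\lambda V+c$.

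We have $\vartheta_+\le g+\lambda y^2+|c|$. Integrating the identity $\E\vartheta_-(x+Z)=\E\vartheta_+(x+Z)$ over $x\in[n-\nu,n+1+\nu]$ shows that $\int_n^{n+1}|\vartheta|\le C(1+n^2)$. So $\vartheta$ is a tempered distribution. The density $g_W$ is a Schwartz function, since all derivatives of $e^{\varphi_W}$ are bounded. Multiplying its Fourier transform by expanding smooth cutoffs gives functions $g_{W,n}\to g_W$ in the Schwartz space. Their transforms are compactly supported and vanish on $\Lambda$. The real zeros of the characteristic function of $Z$ are simple, so division by it leaves a smooth compactly supported function. Thus $g_{W,n}(y)=\E\psi_n(y-Z)$ for Schwartz functions $\psi_n$. By \eqref{eq:mean}, $\int\vartheta g_{W,n}=0$, and so $\int\vartheta g_W=0$. Gibbs' inequality now gives
\[
h(g_W)\le-\int g_W\log g=\lambda V+c=h(g).
\]
That is, $C_\Lambda(P)\le C(P)$, which proves (b).
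\end{proof}

\subsection{Log-concave and exponential noise}

We use the following inequality of Bubeck and Eldan \cite{BE}: every centered log-concave real random variable $U$ satisfies $|\E U^3|\le2(\E U^2)^{3/2}$. As in their paper, we apply it to exponential tilts. The upper bound for exponential noise is an instance of the duality method (see e.g.\ \cite{LM}).

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
\emph{Item 1.} Let $Z$ be log-concave with mean $0$ and variance $1$, and let $\psi=\log M$ on the interval $I=\{b\in\R:M(b)<\infty\}$. This interval is open, because integrable log-concave functions decay exponentially. The tilted density $e^{bz}f_Z(z)/M(b)$ is log-concave, with variance $\psi''(b)$ and third central moment $\psi'''(b)$. Hence $(\psi'')^{-1/2}$ is $1$-Lipschitz, and it equals $1$ at $0$. On $I\cap(-1,1)$ this gives
\[
\psi''(b)\le(1-|b|)^{-2},\qquad1\le M(b)\le(1-|b|)^{-1}.
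\]
By Fatou's lemma $I\cap(-1,1)$ is also closed in $(-1,1)$, so $(-1,1)\subset I$.

Fix $r'<1$. Then $\E e^{r'|Z|}\le2/(1-r')$. If $\sfN(s)\le r'$, then $|a|\le1-|b|$. Since $M(b+ia)/M(b)$ is the characteristic function of the tilted law,
\[
|M(b+ia)|\ge M(b)\Bigl(1-\frac{a^2\psi''(b)}2\Bigr)\ge\frac12 .
\]
So Lemma~\ref{lem:achieve} applies with $A=2/(1-r')$ for all such $Z$. Thus \eqref{eq:upper} holds for every $\rho_0<1$, with a threshold independent of $Z$. For $Z=E-1$, the limit in \eqref{eq:Rt} exists and equals $1$, and $M(s)=e^{-s}/(1-s)$ has no zeros. Theorem~\ref{thm:main} gives $\Delta(P)=e^{-(1/2+o(1))P}$.

\emph{Item 2.} For $W>0$, put $y_0=W-1$ and $S=S(W)$, and define the continuous probability density
\[
g(y):=\frac1S\begin{cases}\gamma_W(y),&y\le y_0,\\ \gamma_W(y_0)\,e^{-(y-y_0)},&y>y_0.\end{cases}
\]
Then $g+g'$ equals $(1-y/W)\gamma_W(y)/S\ge0$ for $y<y_0$ and vanishes for $y>y_0$. Its convolution with the density of $E$ is $g$. So the stated input is a probability law with output density $g$. Moreover,
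\[
\int y^2g=\frac1S\Bigl[W\int_{-\infty}^{y_0}\gamma_W+\gamma_W(y_0)\bigl(-Wy_0+y_0^2+2y_0+2\bigr)\Bigr]=W+\frac{\gamma_W(y_0)}S .
\]
This is continuous in $W$ and tends to $\infty$ as $W\to\infty$. It tends to $1$ as $W\downarrow0$, because $\int_{-\infty}^{y_0}\gamma_W\le\gamma_W(y_0)W/(1-W)$ for $W<1$. So it equals $P+1$ for some $W$, and then the stated input has power $P$.

With $v=(y-y_0)_+$ and $\vartheta(y)=(v^2-2v)/(2W)$, we have
\[
-\log g(y)=\frac12\log(2\pi W)+\log S+\frac{y^2}{2W}-\vartheta(y).
\]
The lack of memory of $E$, together with $\E E=1$ and $\E E^2=2$, gives $\E\vartheta(x+E)=(x-y_0)_+^2/(2W)\ge0$. Hence every admissible output $Y=(X-1)+E$ satisfies
\[
h(Y)\le-\E\log g(Y)\le\frac12\log(2\pi W)+\log S+\frac{P+1}{2W}.
\]
Both inequalities are equalities for the stated input, since its output is $g$ and $X-1\le y_0$. Subtracting $h(Z)=1$ completes the proof.
\end{proof}

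\begin{thebibliography}{99}\small

\bibitem{ASW} H.~Atrsaei, M.~Sarkiss and M.~Wigger. Channel capacity under the subtractive dithered quantization model. arXiv:2606.28842, 2026.

\bibitem{BCG} S.~G.~Bobkov, G.~P.~Chistyakov and F.~G\"otze. Regularized distributions and entropic stability of Cram\'er's characterization of the normal law. arXiv:1504.02961, 2015.

\bibitem{BE} S.~Bubeck and R.~Eldan. The entropic barrier: a simple and optimal universal self-concordant barrier. \emph{Conference on Learning Theory}, 2015. arXiv:1412.1587.

\bibitem{Das} A.~Das. Capacity-achieving distributions for non-Gaussian additive noise channels. \emph{Proc.\ IEEE Int.\ Symp.\ Inf.\ Theory}, 2000.

\bibitem{FA} J.~Fahs and I.~Abou-Faycal. On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints. \emph{IEEE Trans.\ Inf.\ Theory} 64, 2018. arXiv:1602.00878.

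\bibitem{Hormander} L.~H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. North-Holland, 1990.

\bibitem{Ihara} S.~Ihara. On the capacity of channels with additive non-Gaussian noise. \emph{Information and Control} 37, 1978.

\bibitem{KRV} W.~Kruijer, J.~Rousseau and A.~van der Vaart. Adaptive Bayesian density estimation with location-scale mixtures. \emph{Electron.\ J.\ Stat.} 4, 2010.

\bibitem{LM} A.~Lapidoth and S.~M.~Moser. Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels. \emph{IEEE Trans.\ Inf.\ Theory} 49, 2003.

\bibitem{MNT} M.~Madiman, P.~Nayar and T.~Tkocz. Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave distributions. \emph{IEEE Trans.\ Inf.\ Theory} 67, 2021. arXiv:1811.00345.

\bibitem{MP} M.~Madiman and E.~Pollard. Entropic symmetrization resistance. arXiv:2607.29020, 2026.

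\bibitem{MNR} J.~Melbourne, P.~Nayar and C.~Roberto. Minimum entropy of a log-concave variable with fixed variance. arXiv:2309.01840, 2023.

\bibitem{Newman} C.~M.~Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm.\ Math.\ Phys.} 41, 1975.

\bibitem{Prelov} V.~V.~Prelov. The asymptotic channel capacity for a continuous channel with small additive noise. \emph{Problems Inform.\ Transmission} 5(2):23--27, 1969.

\bibitem{Shannon} C.~E.~Shannon. A mathematical theory of communication. \emph{Bell Syst.\ Tech.\ J.} 27, 1948.

\bibitem{Smith} J.~G.~Smith. The information capacity of amplitude- and variance-constrained scalar Gaussian channels. \emph{Information and Control} 18, 1971.

\bibitem{Tchamkerten} A.~Tchamkerten. On the discreteness of capacity-achieving distributions. \emph{IEEE Trans.\ Inf.\ Theory} 50, 2004.

\bibitem{Verdu} S.~Verd\'u. The exponential distribution in information theory. \emph{Problems Inform.\ Transmission} 32(1):86--95, 1996.

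\bibitem{Watson} G.~N.~Watson. \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press, 1944.

\bibitem{ZE} R.~Zamir and U.~Erez. A Gaussian input is not too bad. \emph{IEEE Trans.\ Inf.\ Theory} 50, 2004.

\bibitem{Zhang} Y.~Zhang. Capacity of uniform noise channels under average input power constraints. arXiv:2607.14352, 2026.

\end{thebibliography}

\end{document}
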